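\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title[The multi-species Parisi formula]{A short proof of the Parisi formula
for the multi-species Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panchenko computed the limiting free energy of the multi-species
Sherrington--Kirkpatrick model with a nonnegative definite matrix of variances.
We give a short proof of his theorem, with an error bound of order $N^{-1/5}$.
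Both inequalities come from Guerra's interpolation, written with finitely many
nested Gaussian integrals. For the lower bound, the interpolation follows the
mean overlaps, and its remainder is bounded by comparing two consecutive levels.
Apart from calculus and elementary probability, we use only the Brascamp--Lieb
bound on the variance of a linear function.
\end{abstract}

\maketitle

\section{Introduction and main results}

The multi-species Sherrington--Kirkpatrick (SK) model of Barra, Contucci,
Mingione and Tantari \cite{BCMT} is defined as follows. Fix a finite set $\Sp$
of species. For each $N$, split $\{1,\dots,N\}$ into nonempty sets
$(I_s)_{s\in\Sp}$, write $s(i)$ for the species of the site $i$, and put
$N_s=|I_s|$ and $\lambda_s=N_s/N$. For $\sigma\in\Sigma_N=\{-1,+1\}^N$, let
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,k=1}^N\Delta_{s(i)s(k)}\,g_{ik}\sigma_i\sigma_k,
\qquad
F_N=\frac1N\,\E\log\sum_{\sigma\in\Sigma_N}\exp H_N(\sigma),
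\]
where the $g_{ik}$ are independent standard Gaussian variables. We assume that
\begin{equation}\label{psd}
\text{the matrix $(\Delta^2_{ss'})_{s,s'\in\Sp}$ is symmetric and nonnegative definite,}
\end{equation}
and we denote its largest entry by $K$. For $\sigma,\tau\in\R^N$ and
$u,v\in\R^{\Sp}$, define
\[
R_s(\sigma,\tau)=\frac1{N_s}\sum_{i\in I_s}\sigma_i\tau_i,\qquad
\xi(u,v)=\sum_{s,s'\in\Sp}\Delta^2_{ss'}\lambda_s\lambda_{s'}u_sv_{s'},\qquad
\xi(u)=\xi(u,u).
\]
With $R=(R_s)_{s\in\Sp}$, we have
$\E H_N(\sigma)H_N(\tau)=N\xi(R(\sigma,\tau))$. By \eqref{psd}, the quadratic
form $\xi$ is nonnegative and convex.

The Parisi functional depends on an integer $r\ge1$ and on sequences
\begin{gather}
0=\zeta_{-1}<\zeta_0<\dots<\zeta_{r-1}<\zeta_r=1,\label{zeta}\\
0=q_0^s\le q_1^s\le\dots\le q_r^s=1\qquad(s\in\Sp).\label{q}
\end{gather}
Write $q_\ell=(q_\ell^s)_{s\in\Sp}$ and
$Q_\ell^s=2\sum_{s'}\Delta^2_{ss'}\lambda_{s'}q_\ell^{s'}$. Take independent
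standard Gaussian variables $\eta_1,\dots,\eta_r$, and set
\begin{equation}\label{Xs}
X_r^s=\log\cosh\sum_{j=1}^r\eta_j\,(Q_j^s-Q_{j-1}^s)^{1/2},\qquad
X_\ell^s=\frac1{\zeta_\ell}\log\E_{\eta_{\ell+1}}\exp\zeta_\ell X_{\ell+1}^s
\quad(0\le\ell<r).
\end{equation}
The functional is
\[
\PP_\lambda(\zeta,q)=\log2+\sum_{s\in\Sp}\lambda_sX_0^s-\theta(q),\qquad
\theta(q)=\frac12\sum_{\ell=0}^{r-1}\zeta_\ell\big(\xi(q_{\ell+1})-\xi(q_\ell)\big),
\]
and $\inf\PP_\lambda$ is its infimum over $r$, \eqref{zeta} and \eqref{q}. Our
aim is a new proof of the main theorem of \cite{Pmulti}.

\begin{theorem}[Panchenko]\label{main}
Assume \eqref{psd}, and suppose that $N_s/N\to\lambda_s^*\in(0,1)$ for every
$s\in\Sp$. Then
\[
\lim_{N\to\infty}F_N=\inf\PP_{\lambda^*}.
\]
\end{theorem}

We will deduce it from an estimate at fixed $N$.

\begin{theorem}\label{finite}
Assume \eqref{psd}. There is a constant $C$, depending only on $K$ and $|\Sp|$,
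such that for every $N$ and every partition into species,
\[
0\le\inf\PP_\lambda-F_N\le CN^{-1/5}.
\]
\end{theorem}

For one species, the formula was proved by Talagrand \cite{T}. The upper bound
on $F_N$ is Guerra's \cite{G}, and was extended to several species in
\cite{BCMT}. Panchenko \cite{Pmulti} obtained the lower bound from the
Aizenman--Sims--Starr cavity scheme \cite{ASS}. To identify the limiting
overlaps, he used a multi-species form of the Ghirlanda--Guerra identities
\cite{GG}, his ultrametricity theorem \cite{Pultra}, a synchronization theorem,
and the Ruelle cascades.

A second route appeared in 2026. Aronow and Lopatto \cite{AL} proved a
quantitative Parisi formula for the SK model. Boursier and Mourrat \cite{BM},
on whose account of that method we rely, adapted it to several species and used
it to solve non-convex models as well; see also \cite{Ho,EK}. The method rests
on the observation that the Gaussian data are log-concave given a sampled
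configuration. The Brascamp--Lieb inequality then applies, and symmetry removes
the conditioning. In \cite{BM} this is carried out for a continuum of levels,
through a parabolic equation in $\R^N$ and its associated diffusion, and the
limit is identified as the viscosity solution of a Hamilton--Jacobi equation on
a space of paths.

We borrow that observation, but need it only for linear functions of the data
(Section~\ref{sec:fields}). Our contribution is the step from there to the
overlaps (Section~\ref{sec:overlaps}), which consists of one integration by
parts formula applied at two consecutive levels. Since there are finitely many
levels, an ordinary differential equation then makes Guerra's bound sharp
(Sections~\ref{sec:guerra} and~\ref{sec:lower}). No cascades, ultrametricity,
cavity computation, stochastic calculus or partial differential equations are
involved.

Several other ideas come from earlier work. Integrating a concentrated energy
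by parts is the mechanism of \cite{GG}. Shifting a level by one, at the cost of
a martingale increment, is used in \cite{OAI} to concentrate the multioverlaps
of diluted models through an expansion over trees; Section~\ref{sec:overlaps}
may be viewed as a Gaussian, two-replica form of that step. Treating the free
energy as a function of a hierarchical field, and asking the overlap to
concentrate at each level, is Mourrat's point of view \cite{M}. Choosing the
path by a differential equation is the adaptive interpolation of Barbier and
Macris \cite{BaM}.

\section{Guerra's bound along a path}\label{sec:guerra}

Fix $N$ and a sequence \eqref{zeta}. The weights
$w_\ell=\zeta_\ell-\zeta_{\ell-1}$, $0\le\ell\le r$, add up to one. Summation by
parts gives
\begin{equation}\label{theta}
\theta(q)=\frac12\Big(\xi(\one)-\sum_{\ell=0}^rw_\ell\,\xi(q_\ell)\Big),
\qquad \one=(1,\dots,1).
\end{equation}
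For $t\in[0,1]$ and an array $a=(a_j^s)_{s\in\Sp,\,1\le j\le r}$ of nonnegative
numbers, consider
\[
H(\sigma)=\sqrt t\,H_N(\sigma)
+\sum_{s\in\Sp}\sum_{j=1}^r\sqrt{a_j^s}\sum_{i\in I_s}z_{ij}\sigma_i,
\]
where the $z_{ij}$ are new independent standard Gaussian variables. We sort the
Gaussian data into levels $\omega_0=(g_{ik})$ and $\omega_j=(z_{ij})_{i\le N}$,
and write $\omega=(\omega_0,\dots,\omega_r)$. Let
\[
X_r=\log\sum_\sigma\exp H(\sigma),\qquad
X_\ell=\frac1{\zeta_\ell}\log\E_{\omega_{\ell+1}}\exp\zeta_\ell X_{\ell+1}
\quad(0\le\ell<r),\qquad
\varphi(t,a)=\frac1N\,\E X_0 .
\]
Thus $X_\ell$ is a function of $\omega_0,\dots,\omega_\ell$. For $q$ as in
\eqref{q}, let $A(q)$ be the array with entries $Q_j^s-Q_{j-1}^s$. These are
nonnegative and linear in $q$. At $t=0$ the recursion splits over the sites, so
\begin{equation}\label{ends}
\varphi(1,0)=F_N,\qquad \varphi(0,A(q))-\theta(q)=\PP_\lambda(\zeta,q).
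\end{equation}

The recursion defines a probability measure $\nu$ on pairs $(\omega,\sigma)$.
Put $X_{r+1}=H(\sigma)$ and $W_\ell=\exp\zeta_\ell(X_{\ell+1}-X_\ell)$. Draw
$\omega_0$ from its Gaussian law. For $\ell=0,\dots,r-1$, draw $\omega_{\ell+1}$
with density $W_\ell$ relative to its Gaussian law. Finally, draw $\sigma$ with
probabilities $W_r$. Relative to the Gaussian measure times the counting
measure, $\nu$ has density
\begin{equation}\label{density}
\prod_{\ell=0}^rW_\ell=\exp\Big(H(\sigma)-\sum_{\ell=0}^rw_\ell X_\ell\Big).
\end{equation}
We write $\nu(f)$ for the expectation of $f$, and $\la f\ra_\ell$ for its
conditional expectation given $\omega_0,\dots,\omega_\ell$. When the overlap $R$
appears without arguments in $\la\cdot\ra_\ell$, it is evaluated at two
independent samples from the conditional law of $\sigma$.

The function $X_r$ is Lipschitz in $\omega$, and the recursion preserves this
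property. All integrands below are therefore bounded by $Ce^{C|\omega|}$,
locally uniformly in the parameters. This justifies the differentiations and
integrations by parts, and shows that $\varphi$ and the averages we consider are
continuous in $(t,a)$.

\begin{lemma}\label{lem:diff}
Replace $H$ by $H+xh$, where $h(\omega,\sigma)$ is affine in $\omega$. The
derivatives of $X_\ell$ in $x$ at $x=0$ satisfy
\[
X_\ell'=\la h\ra_\ell,\qquad
X_\ell''\ge\zeta_\ell\big(\la h^2\ra_\ell-\la h\ra_\ell^2\big).
\]
\end{lemma}

\begin{proof}
We have $X_{r+1}'=h$ and $X_{r+1}''=0$. For $\ell\le r$, the recursion gives
\[
X_\ell'=\la X_{\ell+1}'\ra_\ell,\qquad
X_\ell''=\la X_{\ell+1}''\ra_\ell+\zeta_\ell\big\la(X_{\ell+1}'-X_\ell')^2\big\ra_\ell .
\]
So $X_\ell'$ is the martingale $\la h\ra_\ell$, and
$X_\ell''=\sum_{j=\ell}^r\zeta_j\la(X_{j+1}'-X_j')^2\ra_\ell$. It remains to use
$\zeta_j\ge\zeta_\ell$ and the orthogonality of martingale increments.
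\end{proof}

Moving $(\omega_0,\dots,\omega_\ell)$ along a line adds to $H$ a multiple of a
function of $\sigma$ alone. Hence $X_\ell$ is convex in $\omega$, with bounded
first and second derivatives. Moreover, if $\eta$ is a coordinate of $\omega_j$
and $h(\sigma)=\partial_\eta H(\sigma)$, then $\partial_\eta X_\ell$ equals
$\la h\ra_\ell$ for $\ell\ge j$ and vanishes for $\ell<j$. Gaussian integration
by parts against \eqref{density} now gives
\begin{equation}\label{ibp}
\nu(\eta f)=\nu(\partial_\eta f)
+\nu\Big(f\Big(h-\sum_{\ell=j}^rw_\ell\la h\ra_\ell\Big)\Big)
\end{equation}
for every bounded $f(\omega,\sigma)$ that is $C^1$ in $\omega$ with bounded
gradient.

Let $m_\ell=\la\sigma\ra_\ell\in[-1,1]^N$. For a given species $s$, define
\[
Y_\ell=R_s(\sigma,m_\ell),\qquad
p_\ell^s=\nu(Y_\ell)=\nu\big(R_s(m_\ell,m_\ell)\big)=\nu\la R_s\ra_\ell\in[0,1].
\]
The Cauchy--Schwarz inequality and the martingale property of $(m_\ell)$ yield
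\begin{equation}\label{mart}
\nu\big((Y_{\ell+1}-Y_\ell)^2\big)
\le\nu\big(R_s(m_{\ell+1}-m_\ell,\,m_{\ell+1}-m_\ell)\big)
=p_{\ell+1}^s-p_\ell^s .
\end{equation}
In particular, $p_\ell^s$ is nondecreasing in $\ell$. When $a_j^s>0$, we also set
\[
U_j=\frac1{N_s\sqrt{a_j^s}}\sum_{i\in I_s}\sigma_iz_{ij},\qquad
D_jf=\frac1{N_s\sqrt{a_j^s}}\sum_{i\in I_s}\sigma_i\frac{\partial f}{\partial z_{ij}} .
\]
Apply \eqref{ibp} with $\eta=z_{ij}$ to the function $\sigma_if$, and sum over
$i\in I_s$. The result is
\begin{equation}\label{U}
\nu(U_jf)=\nu(D_jf)+\nu\Big(f\Big(1-\sum_{\ell=j}^rw_\ell Y_\ell\Big)\Big).
\end{equation}

We can now differentiate $\varphi$. By Lemma~\ref{lem:diff} and \eqref{U} with
$f=1$,
\begin{equation}\label{da}
\frac{\partial\varphi}{\partial a_j^s}=\frac{\lambda_s}2\,\nu(U_j)
=\frac{\lambda_s}2\Big(1-\sum_{\ell=j}^rw_\ell\,p_\ell^s\Big)
\in\Big[0,\frac{\lambda_s}2\Big].
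\end{equation}
For $t>0$, Lemma~\ref{lem:diff} and \eqref{ibp} with $\eta=g_{ik}$ and
$f=\sigma_i\sigma_k$ give in the same way
\begin{equation}\label{dt}
\frac{\partial\varphi}{\partial t}=\frac{\nu(H_N(\sigma))}{2N\sqrt t}
=\frac12\Big(\xi(\one)-\sum_{\ell=0}^rw_\ell\,\nu\la\xi(R)\ra_\ell\Big).
\end{equation}
These formulas lead to Guerra's sum rule, in which we allow $q$ to vary with
time. For a number $\eps$ and an array $a$, the sum $\eps+a$ is taken entry by
entry.

\begin{lemma}\label{lem:sum}
Let $\eps>0$, and let $(q(t))_{0\le t\le1}$ be a continuous path of sequences
\eqref{q}. Put
\[
\bar q=\int_0^1q(t)\,dt,\qquad
a(t)=\eps+\int_t^1A(q(t'))\,dt',\qquad
\EE(t)=\sum_{\ell=0}^rw_\ell\,\nu\big\la\xi(R-q_\ell(t))\big\ra_\ell,
\]
where the averages in $\EE(t)$ are computed at $(t,a(t))$. Then
\begin{equation}\label{sum}
\Big|F_N-\varphi(0,A(\bar q))+\int_0^1\theta(q(t))\,dt
+\frac12\int_0^1\EE(t)\,dt\Big|\le\frac{r\eps}2 .
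\end{equation}
\end{lemma}

\begin{proof}
Write $q=q(t)$. Since $Q_0^s=0$, $q_r=\one$ and
$\sum_s\lambda_sQ_\ell^sv_s=2\xi(q_\ell,v)$, formula \eqref{da} gives
\[
\sum_{s,j}(Q_j^s-Q_{j-1}^s)\frac{\partial\varphi}{\partial a_j^s}
=\frac12\sum_s\lambda_s\Big(Q_r^s-\sum_{\ell=0}^rw_\ell Q_\ell^sp_\ell^s\Big)
=\xi(\one)-\sum_{\ell=0}^rw_\ell\,\nu\la\xi(q_\ell,R)\ra_\ell .
\]
Subtract this from \eqref{dt}, complete the square, and recall \eqref{theta}.
We get
\[
\frac d{dt}\varphi(t,a(t))=-\theta(q(t))-\frac12\EE(t).
\]
Now integrate over $[0,1]$. By \eqref{da}, the endpoint values
$\varphi(1,\eps)$ and $\varphi(0,\eps+A(\bar q))$ exceed $F_N$ and
$\varphi(0,A(\bar q))$, respectively, by amounts in $[0,r\eps/2]$.
\end{proof}

By \eqref{psd}, $\EE(t)\ge0$. Taking a constant path and letting
$\eps\downarrow0$, we obtain $F_N\le\PP_\lambda(\zeta,q)$ from \eqref{ends}.
This is the first inequality of Theorem~\ref{finite}. For the second, we will
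find a path along which $\EE(t)$ is small.

\section{Concentration of the auxiliary fields}\label{sec:fields}

From now on the weights are equal:
\begin{equation}\label{uniform}
w_\ell=w=\frac1{r+1},\qquad\zeta_\ell=(\ell+1)w\qquad(0\le\ell\le r).
\end{equation}
In this section and the next, we fix a species $s$, a time $t\in[0,1]$ and an
array $a$ whose entries are all at least $\eps>0$. With the conventions
$U_{r+1}=1$ and $D_{r+1}=0$, identity \eqref{U} also holds for $j=r+1$. Put
$V_j=(U_{j+1}-U_j)/w$ for $1\le j\le r$. Subtracting two consecutive instances
of \eqref{U} isolates a single level:
\begin{equation}\label{V}
\nu(V_jf)=\nu(Y_jf)+\frac1w\,\nu(D_{j+1}f-D_jf).
\end{equation}

To see that $V_j$ is almost constant, we use the following special case of the
Brascamp--Lieb inequality \cite[Theorem~4.1]{BL}. \emph{If a probability measure
on $\R^d$ has density $e^{-\Psi}$ relative to the standard Gaussian measure,
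where $\Psi$ is convex and $C^2$, then the variance of $\omega\mapsto
b\cdot\omega$ under this measure is at most $|b|^2$, for every $b\in\R^d$.} The
next proof is the observation of \cite{AL,BM} mentioned in the introduction.

\begin{lemma}\label{lem:var}
For $1\le j\le r$, we have $\Var_\nu(V_j)\le\delta^2$, where
$\delta^2=2/(w^2\eps N_s)$.
\end{lemma}

\begin{proof}
Condition on $\sigma$. The exponent in \eqref{density} is concave in $\omega$,
because $H(\sigma)$ is linear and each $X_\ell$ is convex. Up to an additive
constant, $V_j=b\cdot\omega$ with $|b|^2\le\delta^2$. Hence
$\Var_\nu(V_j\mid\sigma)\le\delta^2$.

For $\kappa\in\Sigma_N$, consider the change of signs
\[
g_{ik}\mapsto\kappa_i\kappa_kg_{ik},\qquad
z_{i\ell}\mapsto\kappa_iz_{i\ell},\qquad
\sigma_i\mapsto\kappa_i\sigma_i .
\]
It preserves the Gaussian law of each level and the value of $H(\sigma)$. It
therefore preserves every $X_\ell$, and so it preserves $\nu$. It also leaves
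$V_j$ unchanged, and it takes any given configuration to any other for a
suitable $\kappa$. Thus the conditional law of $V_j$ does not depend on
$\sigma$, and its variance equals its conditional variance.
\end{proof}

\section{Synchronizing the overlaps with the levels}\label{sec:overlaps}

By \eqref{V}, the almost constant variable $V_{\ell+1}$ can stand in for
$Y_{\ell+1}$ when it is tested against $Y_\ell$. So $Y_\ell$ and $Y_{\ell+1}$ are
almost uncorrelated. By \eqref{mart} they are also almost equal for most $\ell$,
and then both must be almost constant. One more use of \eqref{V} passes from
$Y_\ell$ to the overlap itself.

\begin{theorem}\label{conc}
For $1\le\ell\le r-1$,
\[
\nu\big\la(R_s-p_\ell^s)^2\big\ra_\ell\le6\,(p_{\ell+1}^s-p_\ell^s)+6\delta^2 .
\]
\end{theorem}

\begin{proof}
Let $f=Y_\ell-p_\ell^s$, $y=\nu(f^2)^{1/2}$ and
$d=(p_{\ell+1}^s-p_\ell^s)^{1/2}$. Since $\nu(f)=0$, we have $y^2=\nu(Y_\ell f)$,
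and Lemma~\ref{lem:var} gives $|\nu(V_jf)|\le\delta y$ for every $j$. Since $f$
depends only on $\sigma$ and $\omega_0,\dots,\omega_\ell$, we have $D_jf=0$ for
$j>\ell$.

\emph{Step} 1. With $j=\ell+1$, identity \eqref{V} reads
$\nu(Y_{\ell+1}f)=\nu(V_{\ell+1}f)$. Using \eqref{mart}, we find
\[
y^2=\nu(V_{\ell+1}f)+\nu\big((Y_\ell-Y_{\ell+1})f\big)\le(\delta+d)\,y,
\]
so that $y\le\delta+d$.

\emph{Step} 2. With $j=\ell$, identity \eqref{V} reads
\begin{equation}\label{step2}
\frac1w\,\nu(D_\ell Y_\ell)=\nu(Y_\ell f)-\nu(V_\ell f)\le y^2+\delta y .
\end{equation}
To bound the left side from below, freeze $\sigma$ and consider the function
$h(\tau)=R_s(\sigma,\tau)$ of a second configuration $\tau$. The operator
$D_\ell$ differentiates along the shift
$z_{i\ell}\mapsto z_{i\ell}+x\sigma_i/(N_s\sqrt{a_\ell^s})$, $i\in I_s$, and this
shift adds $xh(\tau)$ to $H(\tau)$. In the notation of Lemma~\ref{lem:diff}, with
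$\la\cdot\ra_\ell$ acting on $\tau$, we therefore have
\[
Y_\ell=\la h\ra_\ell=X_\ell',\qquad
D_\ell Y_\ell=X_\ell''\ge w\big(\la h^2\ra_\ell-Y_\ell^2\big),
\]
because $\zeta_\ell\ge w$. Now average over $(\omega,\sigma)$. Given
$\omega_0,\dots,\omega_\ell$, the configurations $\sigma$ and $\tau$ are
independent with the same law, so the average of $\la h^2\ra_\ell$ is
$\nu\la R_s^2\ra_\ell$. Thus \eqref{step2} implies
$\nu\la R_s^2\ra_\ell-\nu(Y_\ell^2)\le y^2+\delta y$. Adding
$\nu(Y_\ell^2)-(p_\ell^s)^2=y^2$ and using Step~1, we conclude that
\[
\nu\big\la(R_s-p_\ell^s)^2\big\ra_\ell\le2y^2+\delta y
\le3(\delta+d)^2\le6d^2+6\delta^2 .\qedhere
\]
\end{proof}

The proof treats one species at a time, but the index $\ell$ is common to all of
them. On average over $\ell$, every overlap is therefore close to a
nondecreasing function of the same variable. This takes the place of the
synchronization theorem of \cite{Pmulti}.

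\section{Lower bound via adaptive interpolation}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{finite}]
Keep the choice \eqref{uniform}, and fix $\eps>0$. Define $\hat q(t,a)$ by
\[
\hat q_0^s=0,\qquad
\hat q_\ell^s=p_\ell^s(t,a)\quad(1\le\ell\le r-1),\qquad
\hat q_r^s=1 .
\]
By \eqref{mart}, these sequences satisfy \eqref{q}. Extend $\hat q$ to all real
arrays $a$ by replacing each negative entry of $a$ with zero. The vector field
$A(\hat q(t,a))$ is then bounded and continuous, so by Peano's theorem the
equation
\[
a(t)=\eps+\int_t^1A\big(\hat q(t',a(t'))\big)\,dt'
\]
has a solution on $[0,1]$. The integrand is nonnegative, so every entry of
$a(t)$ is at least $\eps$.

We apply Lemma~\ref{lem:sum} to the path $q(t)=\hat q(t,a(t))$. Its mean $\bar q$
satisfies \eqref{q}. By \eqref{theta} and \eqref{psd}, $\theta$ is concave, so
$\int_0^1\theta(q(t))\,dt\le\theta(\bar q)$. Hence \eqref{sum} and \eqref{ends}
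give
\begin{equation}\label{lower}
F_N\ge\PP_\lambda(\zeta,\bar q)-\frac{r\eps}2-\frac12\int_0^1\EE(t)\,dt .
\end{equation}
To bound $\EE(t)$, note that
$\xi(u)\le K(\sum_s\lambda_s|u_s|)^2\le K\sum_s\lambda_su_s^2$. For each species,
$(R_s-q_\ell^s)^2$ is at most $1$ for $\ell=0$ and at most $4$ for $\ell=r$. At
the other levels we use Theorem~\ref{conc}, whose first term telescopes:
\[
\sum_{\ell=0}^rw\,\nu\big\la(R_s-q_\ell^s(t))^2\big\ra_\ell
\le5w+6w+\frac{12}{w^2\eps N_s}.
\]
Therefore $\EE(t)\le K\big(11w+12|\Sp|/(w^2\eps N)\big)$. With $\eps=w^2$,
inequality \eqref{lower} yields
\[
\inf\PP_\lambda-F_N\le\frac{1+11K}2\,w+\frac{6K|\Sp|}{w^4N}.
\]
The choice $r=\lceil N^{1/5}\rceil$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{finite}, it suffices to show that
$|\PP_\lambda(\zeta,q)-\PP_{\lambda^*}(\zeta,q)|\le4K\gamma$ for all
$(\zeta,q)$, where $\gamma=\sum_s|\lambda_s-\lambda_s^*|$. View $X_0^s$ in
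\eqref{Xs} as a function of the increments $(Q_j^s-Q_{j-1}^s)_{j\le r}$. This
function vanishes at the origin and, by \eqref{da} at $t=0$, its partial
derivatives lie in $[0,1/2]$. The increments add up to at most $2K$, and
replacing $\lambda$ by $\lambda^*$ moves them by at most $2K\gamma$ in the
$\ell^1$ norm. So $0\le X_0^s\le K$, and $X_0^s$ changes by at most $K\gamma$.
It follows that $\sum_s\lambda_sX_0^s$ changes by at most $2K\gamma$. Each
$\xi(q_\ell)$ changes by at most $2K\gamma$, and by \eqref{theta} so does
$\theta(q)$.
\end{proof}

\section{Some open questions}

It is remarked in \cite{Pmulti} that the argument given there extends beyond
Theorem~\ref{main} in two ways: it allows deterministic external fields, and its
lower bound does not require nonnegative definiteness. Our proof does not
recover these extensions. A deterministic field breaks the symmetry used in
Lemma~\ref{lem:var}, and \eqref{lower} relies on the concavity of $\theta$.
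Non-convex models with external fields are solved in \cite{BM}. Since
Theorem~\ref{conc} does not use the convexity of $\xi$, one can ask whether that
result also has a proof with finitely many levels and no Hamilton--Jacobi theory.

We have not tried to optimize the exponent in Theorem~\ref{finite}. In Step~2 of
the proof of Theorem~\ref{conc}, for instance, we replaced $\zeta_\ell$ by its
smallest value $w$, and both the weights and the added variances $\eps$ were
taken equal across levels. It would be interesting to know the best rate that
this argument can give.

\end{document}
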